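# Orientation selection for a squirmer in a Beris–Edwards nematic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a squirmer in a nematic liquid crystal ends up swimming either parallel or perpendicular to the director. We prove this for the full nonlinear Beris–Edwards system with a spherical squirmer, in two and three dimensions, for slow swimming and weak anchoring. For every initial orientation, a solution that starts near the aligned liquid crystal exists globally and converges to a single steady state of one of these two types. For a small squirmer we determine which type is selected, with no smallness assumption on the viscous anisotropy. In flow-aligning nematics, pushers swim parallel and pullers perpendicular. In the three-dimensional co-rotational model the rule is reversed. Meridional anchoring switches a puller from perpendicular to parallel swimming, and oblique steady states exist in a narrow window around the switch.

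## 1. Introduction

### 1.1 Previous results

Lintuvuori, Würger and Stratford [13] found numerically that pushers align with the director and pullers across it. They explained this by an approximation that freezes the director and inserts the Newtonian flow into the anisotropic stress. Chi et al. [5] found numerically, for elongated squirmers, that the selected direction switches as the anchoring strength grows. For homogeneous linear anisotropic fluids, Daddi-Moussa-Ider and Menzel [6] studied the alignment of a point-force swimmer, and Hosaka and Ishimoto [10] recently derived swimming formulas.

The rigorous study of the coupled system was begun by Berlyand, Chi, Potomkin and Yip [2]. Their theorems give local-in-time solutions for a sphere, and steady states for small slip in the co-rotational case $\xi=0$. They left open:

- the long-time behaviour;
- the stability of parallel and perpendicular swimming, and its dependence on anchoring;
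- whether other steady states exist;
- the relation between slip and speed.

Global solutions are known for *passive* bodies in liquid crystals: weak solutions in [8, 4] and small strong solutions in [3]. A squirmer injects energy for all time, so its energy is not a Lyapunov function. We know of no earlier global existence, convergence or stability theorem for it.

### 1.2 The model

We use the model of [2]. Let $d\in\{2,3\}$ and $0<R<L$, and put
$$\mathbb T=(\mathbb R/2L\mathbb Z)^d,\quad B=\{|x|<R\},\quad \Omega=\mathbb T\setminus\overline B,\quad n=x/|x|,\quad e=e_1 .$$
The coordinates move with the centre of the squirmer, while velocities are measured in the laboratory frame. The unknowns are the fluid velocity $u$, a symmetric traceless tensor $Q$, the swimmer's velocity $V$, its angular velocity $\omega$ (an antisymmetric matrix), and its axis $\alpha\in S^{d-1}$. We write $(\nabla u)_{ij}=\partial_ju_i$, and $Du$ for the symmetric part of $\nabla u$.

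The aligned state is $Q_\infty=s(e\otimes e-I/d)$, with $0<s\le1$. The bulk energy $f$ is an $O(d)$-invariant polynomial on symmetric traceless matrices. We assume that $f$ has a local minimum at $Q_\infty$ and that its Hessian $f''_\infty$ there satisfies $f''_\infty Q_\infty:Q_\infty>0$. This covers the quartic potential of [2] and the usual Landau–de Gennes potential.

Fix $\rho,\rho_B,\eta,K,\Gamma,\zeta>0$ and $\xi,\beta\in\mathbb R$. For a traceless matrix $G$ with symmetric part $D$ and antisymmetric part $A$, set
$$S_QG=(\xi D+A)(Q+\tfrac Id)+(Q+\tfrac Id)(\xi D-A)-2\xi(Q+\tfrac Id)(Q:G).$$
The molecular field, the aligning field and the stress (up to pressure) are
$$H=K\Delta Q-f'(Q),\qquad F(Q)=\zeta\big(|Q|^2Q_\infty-(Q:Q_\infty)Q\big),$$
$$\sigma=2\eta Du-K\nabla Q\odot\nabla Q-S_Q^*H .$$
Here $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, and $S_Q^*$ is the adjoint of $S_Q$. The equations are
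$$\partial_tQ+(u-V)\cdot\nabla Q-S_Q\nabla u=\Gamma H+F(Q),\quad \operatorname{div}u=0\quad\text{in }\Omega,\qquad \dot\alpha=\omega\alpha,\tag{1}$$
$$u=V+\omega x+v\,u_{\rm sq}(\alpha),\qquad -K\partial_nQ=W(Q_p(\alpha)-Q)\quad\text{on }\partial B,\tag{2}$$
together with the balance of momentum.

To state that balance, extend $u$ by $V+\omega x$ in $B$, and let $\varrho$ equal $\rho$ in $\Omega$ and $\rho_B$ in $B$. Let $\mathcal U$ be the space of divergence-free $\phi\in H^1(\mathbb T)^d$ that equal a rigid motion $V_\phi+\omega_\phi x$ in $B$. We require, for all $\phi\in\mathcal U$,
$$\int_{\mathbb T}\varrho\,\partial_tu\cdot\phi+\int_\Omega\Big[\rho\big((u-V)\cdot\nabla u\big)\cdot\phi+\sigma:\nabla\phi\Big]=2W\int_{\partial B}(QQ_p):\omega_\phi .\tag{3}$$
This combines the Navier–Stokes equation with periodic pressure and Newton's laws for the body, the traction being taken with the normal $n$. The right side is the anchoring couple of [2, Remark 2.1]. The total momentum $\int\varrho u$ is conserved, and by Galilean invariance we set it to zero.

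The slip is the standard one,
$$u_{\rm sq}(\alpha)=(1+\beta\,\alpha\cdot n)\,\tau,\qquad \tau=(\alpha\cdot n)n-\alpha,$$
with amplitude $v>0$. Pushers have $\beta<0$ and pullers have $\beta>0$. The anchoring has strength $W\ge0$ and is of one of two types.

- **(U) Uniform:** $Q_p=s_p(n\otimes n-I/d)$ with $s_p\in\mathbb R$. This is homeotropic for $s_p>0$ and planar for $s_p<0$.
- **(M) Meridional:** $Q_p=s(\tau\otimes\tau-|\tau|^2I/d)$. This is planar anchoring along the meridians, with the preferred order vanishing at the poles.

A *solution* has $(u,Q)\in C_t(H^1\times H^2)\cap H^1_{t,\rm loc}(L^2\times H^1)$ on $\Omega$, and $V,\omega,\alpha\in H^1_{t,\rm loc}$. A *steady state* is a time-independent solution. It is *parallel* if $\alpha=\pm e$ and *perpendicular* if $\alpha\cdot e=0$.

### 1.3 Results

Put $\varepsilon=v+W$. Let $\varepsilon'=v$ in case (U) and $\varepsilon'=\varepsilon$ in case (M). Constants may depend on all parameters except $v$ and $W$.

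**Theorem 1.** *There are real numbers $\kappa,\mu,m_\parallel,m_\perp$ independent of $v,W,\beta$, with $\mu=0$ in case (U), and constants $\varepsilon_0,\delta,C_*>0$, such that the following holds for $\varepsilon\le\varepsilon_0$. Set*
$$\Lambda=(\mu W-\kappa\beta v)/R .$$
*Call initial data admissible if they satisfy (2), $\operatorname{div}u_0=0$, $\int\varrho u_0=0$ and $\|u_0\|_{H^2}+\|Q_0-Q_\infty\|_{H^3}\le\delta$. The initial axis $\alpha_0$ is arbitrary.*

**(a) Global existence and reduction.** *Admissible data have a unique global solution. There is an invariant manifold $\mathcal M$, which is a graph over $\alpha\in S^{d-1}$. Each admissible solution approaches a solution on $\mathcal M$ in $H^1\times H^2\times S^{d-1}$, exponentially and at a rate independent of $\varepsilon$. On $\mathcal M$, with $\alpha_1=\alpha\cdot e$,*
$$\dot\alpha=\Lambda\alpha_1(e-\alpha_1\alpha)+O(\varepsilon\varepsilon'),\qquad V=v\big(m_\parallel\alpha_1e+m_\perp(\alpha-\alpha_1e)\big)+O(\varepsilon\varepsilon').$$

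*Assume in addition that $|\Lambda|\ge C_*\varepsilon\varepsilon'$.*

**(b) Convergence and classification.** *Each admissible solution converges in $H^1\times H^2\times S^{d-1}$ to a single steady state, which is parallel or perpendicular and has $\omega=0$. Both types exist. There is no steady state of any other type with $\|u\|_{H^1}+\|Q-Q_\infty\|_{H^2}\le\delta$.*

**(c) Stability.** *If $\Lambda>0$, the two parallel states are asymptotically stable and the perpendicular states are unstable. If $\Lambda<0$, the parallel states are unstable and the invariant set $\mathcal M\cap\{\alpha_1=0\}$ is asymptotically stable. Stability is meant among the solutions in (a), in $L^2(\mathbb T)\times H^1(\Omega)\times S^{d-1}$.*

**(d) Exceptional orientations.** *Take any family of admissible data indexed by $\alpha_0\in S^{d-1}$ that is $\delta$-Lipschitz into $H^1(\Omega)\times H^1(\Omega)$. The set of $\alpha_0$ leading to the unstable type is a Jordan curve if $d=3$ and $\Lambda>0$. Otherwise it consists of exactly two points.*

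The selected direction thus depends on the signs of $\kappa$ and $\mu$.

**Theorem 2.** *Let $R\to0$ with the other parameters fixed. Then $\kappa\to\kappa_0$ and, in case (M), $\mu\to\mu_0>0$. The limits are given by (17). If $d=3$, then $m_\parallel,m_\perp\to2/3$. For all $\eta,\Gamma>0$:*

- *if $d=2$, then $\kappa_0$ has the sign of $\xi$;*
- *if $d=3$ and $\frac{3s}{4-s}\le\xi\le1$, then $\kappa_0>0$;*
- *if $d=3$ and $\xi=0$, then $\kappa_0<0$.*

*Moreover, $\kappa$ is real analytic in $R\in(0,L)$. Hence its zeros are isolated whenever $\kappa_0\neq0$.*

The second range contains the whole flow-aligning range $\frac{3s}{2+s}\le\xi\le1$, and in particular the values $s=0.5$, $\xi=0.7$ used in [13].

**Corollary 3.** *Let $\beta\ne0$. In each statement $R$ is fixed first, and $v,W$ are then sufficiently small.*

1. *In case (U) with $\kappa_0\ne0$, conclusions (b)–(d) hold for every $R\in(0,L)$ outside a discrete set. For small $R$ and $\kappa_0>0$, pushers select parallel swimming and pullers perpendicular swimming. For small $R$ and $\kappa_0<0$ the rule is reversed.*
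2. *In case (M), let $\kappa_0>0$ and let $R$ be small. Pushers select parallel swimming. For pullers put $W_*=\kappa\beta v/\mu$. There is a constant $C'$ such that they select perpendicular swimming if $W\le W_*-C'v^2$ and parallel swimming if $W\ge W_*+C'v^2$.*
3. *For these pullers and every angle $\vartheta\in(0,\pi/2)$, there is a $W$ with $|W-W_*|<C'v^2$ for which a steady state with $\alpha\cdot e=\cos\vartheta$ exists.*

So the expectation in [2] that only parallel and perpendicular steady states exist is correct, near the aligned state, away from the anchoring transition. It fails at the transition.

**Scope.** We do not treat fast swimming, strong anchoring or elongated bodies. Some restriction on $Q_0$ is unavoidable: for $\xi=W=0$ the state $Q\equiv0$ is invariant, and the swimmer then does not feel the director.

**Method.** After a truncation, the fluid equations become a strongly monotone evolution equation. Energy estimates alone then give a slow manifold, through the cone condition from the theory of inertial manifolds [11]. As in [1], we gain regularity by differentiating in time. Symmetry fixes the form of the reduced equation.

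Its coefficients are identified by a blow-up argument, the reciprocal theorem [15] and Eshelby's inclusion solution [7, 9]. The limiting problem is a linear one of the kind considered in [10], and we claim no priority for solving it. Our contributions at that stage are its derivation from the Beris–Edwards system and the sign inequality of Section 6.

## 2. A coercive formulation

Choose a smooth radial function $\psi$ on $\overline\Omega$, supported in $|x|<L$, with $\psi=0$ and $\partial_n\psi=1$ on $\partial B$. Regard $u_{\rm sq}$ and $Q_p$ as functions of $x/|x|$. They are polynomials of degree at most two in $\alpha\in\mathbb R^d$. Put
$$\bar u(\alpha)=\operatorname{div}\big[\psi\,(u_{\rm sq}\otimes n-n\otimes u_{\rm sq})\big]\ \text{ in }\Omega,\qquad \bar u=0\ \text{ in }B.$$
In $\Omega$ this field is smooth and divergence free, has mean zero, and has trace $u_{\rm sq}$. Substitute
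$$u=w+v\bar u(\alpha),\qquad Q=Q_\infty+\exp(W\psi/K)\Big(q-\frac WK\psi\,(Q_p(\alpha)-Q_\infty)\Big).\tag{4}$$
The constraints become
$$w\in\mathcal U_0=\Big\{w\in\mathcal U:\int\varrho w=0\Big\},\qquad q\in H^2_N=\{q\in H^2(\Omega):\partial_nq=0\}.$$
It suffices to test (3) with $\phi\in\mathcal U_0$. Indeed, for constant $\phi$ it holds automatically, since $(u-V)\cdot n=0$ on $\partial B$.

Let $S=S_{Q_\infty}$, and let $\mathsf A=-K\Delta+f''_\infty$ with domain $H_N^2$. Let $\mathsf Z=-F'(Q_\infty)$. This is $\zeta|Q_\infty|^2$ times the orthogonal projection onto $Q_\infty^\perp$. By axial symmetry, $Q_\infty$ is an eigenvector of $f''_\infty$. Hence $\mathsf A$ and $\mathsf Z$ are commuting nonnegative self-adjoint operators, and $\Gamma\mathsf A+\mathsf Z\ge c>0$.

Set $z=(w,q)$, $\mathcal V=\mathcal U_0\times H_N^2$ and $\mathcal H=\overline{\mathcal U_0}^{L^2}\times H^1$. Let $\|\cdot\|$ be the $H^1\times H^2$ norm on $\mathcal V$. For a small $\lambda>0$, give $\mathcal H$ the norm
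$$|z|^2=\int_{\mathbb T}\varrho|w|^2+\int_\Omega\big[K|\nabla q|^2+(f''_\infty+\lambda)q:q\big].$$
Then $\mathcal V\subset\mathcal H\subset\mathcal V'=\mathcal U_0'\times L^2$, where $g\in L^2$ acts on $q$ by $\int g:(\mathsf A+\lambda)q$. The velocities $V(z)$ and $\omega(z)$ are bounded linear functions on $\mathcal H$.

The linearization of (1) and (3) at $z=0$, $v=W=0$ is $\dot z+\mathcal Lz=0$, where
$$\langle\mathcal Lz,\tilde z\rangle=\int_\Omega\Big[2\eta Dw:D\tilde w+\mathsf Aq:S\nabla\tilde w+\big((\Gamma\mathsf A+\mathsf Z)q-S\nabla w\big):(\mathsf A+\lambda)\tilde q\Big].$$
For $w\in\mathcal U$, integration by parts gives
$$2\|Dw\|_{L^2(\Omega)}^2=\|\nabla w\|^2_{L^2(\mathbb T)}.\tag{5}$$
When $\tilde z=z$, the two terms $\mathsf Aq:S\nabla w$ cancel. Therefore, for $\lambda$ small,
$$\langle\mathcal Lz,z\rangle\ge\eta\|\nabla w\|_2^2+\Gamma\|\mathsf Aq\|_2^2+c\lambda\|q\|_2^2-C\lambda\|\nabla w\|_2\|q\|_2\ge c_0\|z\|^2.$$

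Insert (4) into the equations, and replace $\dot\alpha$ by $\omega(z)\alpha$ in the time derivatives of $\bar u$ and $Q_p$. The system becomes
$$\dot z+\mathcal Lz=N(z,\alpha;v,W),\qquad\dot\alpha=\omega(z)\alpha.\tag{6}$$
The map $N:\mathcal V\times\mathbb R^d\times\mathbb R^2\to\mathcal V'$ is smooth, with derivatives bounded on bounded sets. This follows from $H^2\subset L^\infty$ and $H^1\subset L^6$. The terms $S_Q^*H$, $S_Q\nabla u$, $\nabla Q\odot\nabla Q$ and $(u-V)\cdot\nabla Q$ are continuous polynomials with values in $L^2$, and $(u-V)\cdot\nabla u$ is one with values in $L^{3/2}\subset\mathcal U_0'$.

For $v=W=0$, the map $N$ vanishes to second order at $z=0$. It is independent of $\alpha$ when $\varepsilon'=0$. Let $N_1(\alpha)$ be the part of $N(0,\alpha;v,W)$ that is linear in $(v,W)$. Taylor's formula gives, for $\|z\|,|\alpha|,\varepsilon\le1$,
$$\begin{gathered}\|N(0,\alpha)\|_{\mathcal V'}\le C\varepsilon,\qquad\|D_zN\|\le C(\|z\|+\varepsilon),\\ \|D_\alpha N\|\le C\varepsilon',\qquad\|D_\alpha(N-N_1)\|\le C\varepsilon'(\|z\|+\varepsilon).\end{gathered}\tag{7}$$

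Finally, for admissible data, $\Phi_0:=\mathcal Lz_0-N(z_0,\alpha_0)$ belongs to $\mathcal H$, and
$$\|z_0\|+|\Phi_0|\le C(\delta+\varepsilon).\tag{8}$$
Indeed, the tensor component of $\Phi_0$ and the initial stress both lie in $H^1$. We may therefore integrate $\int\sigma:\nabla\phi$ by parts. The boundary term is controlled by $\|\phi\|_{L^2(B)}$, because $\phi$ is rigid in $B$.

## 3. The slow manifold

Let $\pi$ be the nearest-point projection of $\mathcal V$ onto the ball $\|z\|\le r$. Put $\Phi(z,\alpha)=\mathcal Lz-N(\pi z,\alpha)$. By (7) we can fix $r>0$ so that, for small $\varepsilon$,
$$\langle\Phi(z,\alpha)-\Phi(\tilde z,\tilde\alpha),z-\tilde z\rangle\ge\tfrac{c_0}4\|z-\tilde z\|^2-C_1\varepsilon^2|\alpha-\tilde\alpha|^2.\tag{9}$$
A *trajectory* is a solution of the truncated system
$$\dot z+\Phi(z,\alpha)=0,\qquad \dot\alpha=\omega(z)\alpha .$$
For two trajectories put $X=|z-\tilde z|$ and $Y=|\alpha-\tilde\alpha|$. By (9) and the antisymmetry of $\omega$,
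$$\tfrac12(X^2)'+\tfrac{c_0}4\|z-\tilde z\|^2\le C_1\varepsilon^2Y^2,\qquad|Y'|\le C_2X.\tag{10}$$
Choose $\gamma>0$ with $2\gamma|z|^2\le\frac{c_0}4\|z\|^2$ on $\mathcal V$. The first inequality in (10) implies
$$X(t)\le X(0)+C\varepsilon\sup_{[0,t]}Y.\tag{11}$$

**Step 1: the semiflow.** We use Lions' theorem on monotone operators [14, §III.4]. It says that an equation $\dot z+\Phi(t,z)=0$ has a unique solution in $L^2_t\mathcal V\cap H^1_t\mathcal V'$ for each $z_0\in\mathcal H$, if $\Phi$ is continuous in $t$, and uniformly Lipschitz and strongly monotone from $\mathcal V$ to $\mathcal V'$.

Given $\alpha\in C([0,1];S^{d-1})$, solve for $z$ in this way, and then solve the linear equation for a new $\alpha$. The estimates behind (10) and (11) make this map a contraction for small $\varepsilon$. We obtain a continuous global semiflow on $\mathcal H\times S^{d-1}$. The same energy estimate shows that it depends continuously on $(v,W)$. Testing with $z$ gives
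$$|z(t)|\le|z_0|+C\varepsilon.$$

**Step 2: removing the truncation.** Take admissible data, so that $\Phi(z_0,\alpha_0)=\Phi_0\in\mathcal H$. Let $M_t=\sup_{[0,t]}|z-z_0|$. Testing with $z-z_0$ and using (9) gives
$$M_t^2\le2t|\Phi_0|M_t+Ct^3,\qquad\text{so}\qquad M_t\le 2t|\Phi_0|+Ct^{3/2}.$$
Now apply (11) to the trajectory and its small time shifts. It follows that $z$ is Lipschitz in $\mathcal H$, with $|\dot z|\le2|\Phi_0|+C\varepsilon$ on $[0,\infty)$.

Integrating (10) for the same shifts gives $z\in H^1_{\rm loc}([0,\infty);\mathcal V)$. In particular $z$ is continuous in $\mathcal V$. Inequality (9) with $(\tilde z,\tilde\alpha)=(0,\alpha)$ then yields
$$\|z(t)\|\le C\big(\operatorname{ess\,sup}|\dot z|+\varepsilon\big).\tag{12}$$
By (8), this is at most $r/2$ when $\delta$ and $\varepsilon$ are small. So the trajectory is a global solution of (6). Any other solution with the same data is a trajectory as long as $\|z\|\le r$, and therefore coincides with ours.

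For two trajectories with $|\dot z|$ bounded, (9) also gives
$$\|z-\tilde z\|^2\le C(X+Y^2).\tag{13}$$
It is therefore enough to prove convergence in $\mathcal H\times S^{d-1}$.

**Step 3: cones.** Put $\theta_0=\gamma/(2C_2)$ and $\theta_\varepsilon=\varepsilon\sqrt{C_1/\gamma}$, and take $\varepsilon$ so small that $\theta_\varepsilon\le\theta_0/2$. For $\theta\in[\theta_\varepsilon,\theta_0]$ the following hold.

- **(i)** While $X\ge\theta Y$, the function $X$ decays at least like $e^{-\gamma t}$.
- **(ii)** The condition $X\le\theta Y$ persists forward in time. While it holds, $|Y'|\le\frac\gamma2Y$.
- **(iii)** If $Y(T)=0$, then $X\ge\theta_0Y$ on $[0,T]$.

Statement (i) and the bound on $Y'$ are immediate from (10). Persistence holds because $(\log(X/Y))'\le-\gamma+2C_2\theta\le0$ whenever $\theta Y<X\le2\theta Y$. For (iii), if $X<\theta_0Y$ at some earlier time, then (ii) gives $Y(T)>0$.

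**Step 4: the invariant graph.** Consider the trajectories that start from $\{0\}\times S^{d-1}$. By (ii), the continuous map $\alpha_0\mapsto\alpha(t)$ is injective. By invariance of domain it is a homeomorphism of the sphere. So the image of $\{0\}\times S^{d-1}$ at time $t$ is the graph of a $\theta_\varepsilon$-Lipschitz map $h_t:S^{d-1}\to\mathcal H$, with $|h_t|\le C\varepsilon$.

By (iii) and (i), $|h_t-h_{t'}|\le C\varepsilon e^{-\gamma t}$ for $t'>t$. Hence $h_t$ converges uniformly to a $\theta_\varepsilon$-Lipschitz map $h$. The convergence is also uniform in $(v,W)$, so $h$ depends continuously on these parameters.

The graph $\mathcal M$ of $h$ is forward invariant, by continuity of the semiflow. Motion on it is governed by the Lipschitz equation $\dot\alpha=\omega(h(\alpha))\alpha$, and so extends to all $t\in\mathbb R$. On $\mathcal M$ we have $|\dot z|\le C\varepsilon^2$. The argument for (12) then gives $\|z\|\le C\varepsilon$. Thus trajectories on $\mathcal M$ solve the original system.

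**Step 5: asymptotic phase.** Take any trajectory $(z,\alpha)$ and any $T>0$. Compare it with the trajectory on $\mathcal M$ that has the same axis at time $T$. By (iii) and (i),
$$\theta_0Y\le X\le X(0)e^{-\gamma t}\quad\text{on }[0,T].$$
Also $X(0)\le|z_0-h(\alpha_0)|+\theta_\varepsilon Y(0)$, so $X(0)\le2|z_0-h(\alpha_0)|$. Let $T\to\infty$ along a sequence for which the initial points on $\mathcal M$ converge. We obtain a trajectory $(\bar z,\bar\alpha)$ on $\mathcal M$ with
$$|z-\bar z|+\theta_0|\alpha-\bar\alpha|\le4e^{-\gamma t}|z_0-h(\alpha_0)|\qquad(t\ge0).\tag{14}$$

By (ii), distinct trajectories starting on one $\theta_0$-Lipschitz graph cannot approach each other faster than $e^{-\gamma t/2}$. Applied to $\mathcal M$, this shows that $\Theta(z_0,\alpha_0):=\bar\alpha(0)$ is uniquely determined by (14). The map $\Theta$ has closed graph and compact target, so it is continuous. The same observation shows that $\Theta$ is injective on every $\theta_0$-Lipschitz graph over $S^{d-1}$. Hence it maps each such graph homeomorphically onto $S^{d-1}$.

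**Step 6: expansion.** Let $h^{(1)}=\mathcal L^{-1}N_1$. We claim that, as a map into $\mathcal H$,
$$\operatorname{Lip}(h-h^{(1)})\le C\varepsilon\varepsilon'.\tag{15}$$
On $\mathcal M$, the function $p=z-h^{(1)}(\alpha)$ solves
$$\dot p+\mathcal Lp=N(z,\alpha)-N_1(\alpha)-Dh^{(1)}(\alpha)[\omega(z)\alpha].$$
The $\alpha$-derivatives of $h^{(1)}$ are $O(\varepsilon')$ in $\mathcal V$. By (7), for $\|z\|\le C\varepsilon$ the right side is $C\varepsilon$-Lipschitz in $z\in\mathcal V$ and $C\varepsilon\varepsilon'$-Lipschitz in $\alpha$. For two trajectories on $\mathcal M$ we have $\|z-\tilde z\|\le\|p-\tilde p\|+C\varepsilon'Y$. Coercivity of $\mathcal L$ gives
$$\tfrac12\big(|p-\tilde p|^2\big)'\le-2\gamma|p-\tilde p|^2+C(\varepsilon\varepsilon'Y)^2.$$
By (ii), $Y(t)\le e^{\gamma|t|/2}Y(0)$. Since $p$ and $\tilde p$ are bounded, integration over $(-\infty,0]$ proves (15).

## 4. Dynamics on the slow manifold

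### Symmetry

Let $g$ be a signed permutation matrix with $ge=\pm e$. It acts by
$$u\mapsto gu(g^{-1}\cdot),\qquad Q\mapsto gQ(g^{-1}\cdot)g^T,\qquad \alpha\mapsto g\alpha .$$
This action preserves the equations, the substitution (4) and both norms. Hence $h$ and $h^{(1)}$ are equivariant.

Write $\omega(\alpha)$ and $V(\alpha)$ for the values of $\omega$ and $V$ at $h(\alpha)$, and $\omega^{(1)},V^{(1)}$ for their values at $h^{(1)}(\alpha)$. The coordinate reflections show that $\omega_{ij}$ is odd in $\alpha_i$ and in $\alpha_j$. They also show that $V_i$ is odd in $\alpha_i$ and even in the other coordinates. The same holds for $\omega^{(1)}$ and $V^{(1)}$.

Since $h^{(1)}$ is a polynomial of degree at most two,
$$\omega^{(1)}_{ij}=c_{ij}\alpha_i\alpha_j\ \text{ with }c_{ij}=-c_{ji},\qquad V^{(1)}_i=c_i\alpha_i .$$
If $d=3$, exchanging $e_2$ and $e_3$ gives $c_{12}=c_{13}$, $c_{23}=0$ and $c_2=c_3$.

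The part of $N_1$ linear in $\alpha$ is proportional to $v$. The quadratic part is linear in $(\beta v,W)$, and does not involve $W$ in case (U). We may therefore define the coefficients of Theorem 1 by
$$c_{12}=\Lambda=(\mu W-\kappa\beta v)/R,\qquad c_1=m_\parallel v,\qquad c_2=m_\perp v.$$
By (15) and oddness,
$$|\omega_{ij}-\omega^{(1)}_{ij}|\le C\varepsilon\varepsilon'\min(|\alpha_i|,|\alpha_j|),\qquad|V_i-V_i^{(1)}|\le C\varepsilon\varepsilon'|\alpha_i|.$$
Together with Step 2, (13) and (14), this proves Theorem 1(a).

### Proof of Theorem 1(b)–(d)

We have $\dot\alpha_1=\sum_j\omega_{1j}\alpha_j$. One of $|\alpha_1|$ and $\sqrt{1-\alpha_1^2}$ is at least $1/\sqrt2$. Hence, for a suitable $C_*$,
$$\big|\dot\alpha_1-\Lambda\alpha_1(1-\alpha_1^2)\big|\le\tfrac12C_*\varepsilon\varepsilon'\,|\alpha_1|(1-\alpha_1^2)\quad\text{on }\mathcal M.$$
The error vanishes at the poles and on the equator to the same order as the main term. If $|\Lambda|\ge C_*\varepsilon\varepsilon'$, then $\dot\alpha_1=\Lambda(t)\alpha_1(1-\alpha_1^2)$ with $\Lambda(t)/\Lambda\in[\frac12,\frac32]$. Therefore:

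- if $\Lambda>0$, then $\alpha\to\pm e$ exponentially, unless $\alpha_1\equiv0$;
- if $\Lambda<0$, then $\alpha_1\to0$ exponentially, unless $\alpha\equiv\pm e$.

When $d=3$ and $\alpha_1\to0$, we must also show that the azimuth $\varphi$ of $(\alpha_2,\alpha_3)$ converges. It is bounded, because the circles $\{\alpha_2=0\}$ and $\{\alpha_3=0\}$ are invariant. For large $t$ it satisfies $\dot\varphi=g(\varphi)+O(|\alpha_1|)$, where $g$ is continuous and the error is integrable in time.

Suppose that $\liminf\varphi<\limsup\varphi$. Between these values choose an interval on which $g\ge0$ throughout or $g\le0$ throughout. Then $\varphi$ crosses this interval infinitely often in each direction. Each crossing against the sign of $g$ uses a fixed positive amount of the integral of the error, which is impossible.

So every trajectory on $\mathcal M$ converges, necessarily to a steady state. At the poles and on the equator, $\omega\alpha=0$ and the parity relations force $\omega=0$. The points $\alpha=e_1$ and $\alpha=e_2$ give steady states of both types. By (13) and (14), every admissible solution converges as well. A steady state in the ball specified in (b) has $\|z\|\le r$, so it is a trajectory and lies on $\mathcal M$ by (14). This proves (b).

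Statement (c) holds on $\mathcal M$ by the equation for $\alpha_1$, and (14) transfers it to nearby data.

In (d), the family is a $\theta_0$-Lipschitz graph when $\delta$ and $\varepsilon$ are small. The exceptional set is the preimage of the equator or of the two poles under the homeomorphism $\Theta$. ∎

### Proof of Corollary 3, given Theorem 2

In case (U), $|\Lambda|=|\kappa\beta|v/R$. If $\kappa\ne0$, this exceeds $C_*\varepsilon v$ for small $\varepsilon$. This proves statement 1.

In case (M), a pusher has $\Lambda\ge c\varepsilon$. A puller has
$$\Lambda=\mu(W-W_*)/R,\qquad \varepsilon^2\le Cv^2+C\varepsilon|W-W_*|.$$
This gives statement 2 for large $C'$.

For statement 3, take $\alpha=\cos\vartheta\,e_1+\sin\vartheta\,e_2$. By parity, only the entries $\omega_{12}=-\omega_{21}$ of $\omega(\alpha)$ can be nonzero. The number $\omega_{12}(\alpha)$ is continuous in $W$ and has opposite signs at $W_*\pm C'v^2$. At a zero, $(h(\alpha),\alpha)$ is a steady state. ∎

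## 5. The coefficients

### The first-order problem

Let $(u,P)$ be the first-order part of $(u,Q-Q_\infty)$, obtained from $h^{(1)}(\alpha)$ through (4). Define a symmetric operator $\mathbb C$ on traceless matrices by
$$\mathbb CG:G=2\eta|G^{\rm sym}|^2+\Gamma^{-1}|SG|^2.$$
By (1), the first-order molecular field is $\Gamma^{-1}(\mathsf ZP-S\nabla u)$. Thus $u=w+v\bar u$ with $w\in\mathcal U_0$, and for all $\phi\in\mathcal U$ and $\Psi\in H^1(\Omega)$,
$$\begin{aligned}\int_\Omega\mathbb C\nabla u:\nabla\phi&=\frac1\Gamma\int_\Omega\mathsf ZP:S\nabla\phi+2W\int_{\partial B}(Q_\infty Q_p):\omega_\phi,\\
\int_\Omega\big[\Gamma K\nabla P:\nabla\Psi+(\Gamma f''_\infty+\mathsf Z)P:\Psi\big]&=\int_\Omega S\nabla u:\Psi+\Gamma W\int_{\partial B}(Q_p-Q_\infty):\Psi.\end{aligned}\tag{16}$$

The second equation gives $P=(\Gamma\mathsf A+\mathsf Z)^{-1}S\nabla u+P_W$, where $P_W$ is the response to the boundary term. The operator $\mathsf T=\mathsf Z(\Gamma\mathsf A+\mathsf Z)^{-1}$ is self-adjoint, with $0\le\mathsf T\le1$. Eliminating $P$ leaves the form
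$$\mathfrak a(u,\phi)=\int_\Omega\big[2\eta Du:D\phi+\Gamma^{-1}(1-\mathsf T)S\nabla u:S\nabla\phi\big].$$
This form is bounded uniformly in $R$. By (5), $\mathfrak a(w,w)\ge\eta\|\nabla w\|^2_{L^2(\mathbb T)}$ on $\mathcal U$.

**Analyticity.** Adding a constant to $u$ does not change $\omega$. So $\kappa$ can be computed from (16) with $W=0$ on the space $\{w\in\mathcal U:V_w=0\}\times H^1$. On this space the problem is invertible, by the elimination above.

Vary $R$ using the maps $x\mapsto(1+t\chi_0(|x|))x$, where the cutoff $\chi_0$ equals one near $\overline B$ and is supported in $|x|<L$. Pull back tensors by composition and velocities by the Piola transform. The latter preserves incompressibility, rigidity in $B$ and the condition $V_w=0$. We obtain an invertible problem on a fixed space, whose operator and data are analytic in $t$. Hence $\kappa$ is analytic in $R$.

### The limit $R\to0$

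In the rest of this section, constants are independent of $R$. Since (16) is linear, we may take $v=R\hat v$ and $W=R\hat W$ with $\hat v,\hat W$ fixed. Then $\Lambda=\mu\hat W-\kappa\beta\hat v$. The pair $(u,P)$ does not depend on the choice of $\psi$. We choose $\psi(x)=R\psi_1(x/R)$, supported in $|x|<2R$, so that $\|v\nabla\bar u\|_{L^2(\Omega)}\le CR^{d/2}$.

The scaled trace inequality gives $\int_{\partial B}|\Psi|\le CR^{d/2-1}\|\Psi\|_{H^1}$. Hence $\|P_W\|_{H^1}\le CR^{d/2}$. Also $|\omega_w|\le CR^{-d/2}\|\nabla w\|_2$. Testing with $\phi=w$ therefore gives
$$\|\nabla w\|_{L^2(\mathbb T)}+\|P\|_{H^1(\Omega)}\le CR^{d/2}.$$

Functions in $H^1(\Omega)$ extend to $H^1(\mathbb T)$ with a bound uniform in $R$: subtract the mean over $R<|x|<2R$, and use a rescaled extension operator. Thus $\|P\|_{L^6}\le CR^{d/2}$. For a test function $R\phi(x/R)$ with $\phi$ compactly supported, the term containing $\mathsf ZP$ in the first line of (16) is then $O(R^{4d/3})=o(R^d)$.

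Rescale $u$ to $u(Rx)/R$, and pass to a subsequence along which the gradients converge weakly and $\Lambda$ converges. Keep the names $u,V,\omega,\Lambda$ for the limits, and let $B$ now be the unit ball. For $d=2$ the limit $u$ is defined up to a constant. For $d=3$, the condition $\int\varrho w=0$ gives $\|w\|_6\le C\|\nabla w\|_2$, so we may assume that the rescaled fields converge weakly in $L^6$.

From now on $\langle\cdot\rangle$ denotes the mean over $S^{d-1}$. The limit has exterior trace $V+\omega x+\hat v\,u_{\rm sq}$ and satisfies
$$\int_{\mathbb R^d\setminus B}\mathbb C\nabla u:\nabla\phi=2\hat W|\partial B|\,\big(Q_\infty\langle Q_p\rangle\big):\omega_\phi\tag{$*$}$$
for all compactly supported divergence-free $\phi\in H^1$ that are rigid in $B$.

Compact support can be replaced by the condition $\nabla\phi\in L^2$. To see this, subtract the mean of $\phi$ over $j<|x|<2j$, cut off in that shell, and correct the divergence there with Bogovskii's operator. By Poincaré's inequality, the gradients converge in $L^2$ as $j\to\infty$.

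### Solving for $\omega$ and $V$

We use Eshelby's property [7] in the following form [12].

> If $M$ is a Fourier multiplier that is even, homogeneous of degree zero and smooth on the sphere, then $M(D)\mathbf 1_{B'}=\langle M\rangle$ in $B'$, for every ball $B'$.

For a unit vector $k$, the quadratic form $a\mapsto\mathbb C(a\otimes k):(a\otimes k)$ on $k^\perp$ is at least $\eta|a|^2$. Let $\mathsf g(k)$ be its inverse on $k^\perp$, extended by $\mathsf g(k)k=0$. Put
$$\mathbb G(k)\Sigma=(\mathsf g(k)\Sigma k)\otimes k,\qquad\mathbb P=\langle\mathbb G\rangle,\qquad\mathbb C^*=\mathbb P^{-1}-\mathbb C.$$
The operator $\mathbb P$ is positive definite on traceless matrices, because $\mathbb P\Sigma:\Sigma=0$ forces $\Sigma k\parallel k$ for all $k$.

For $\Sigma\in L^2$, the field $\mathbb G(D)\Sigma$ is the gradient of a divergence-free field. Extend $u$ from the exterior into $B$ as a divergence-free $H^1_{\rm loc}$ field $\tilde u$. By Plancherel's theorem,
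$$\int_{\mathbb R^d}\mathbb C\,\mathbb G(D)\Sigma:\nabla\tilde u=\int_{\mathbb R^d}\Sigma:\nabla\tilde u.\tag{$**$}$$

Let $G_1=e_2\otimes e_1$, $G_2=e_1\otimes e_2$ and $G_\pm=G_2\pm G_1$. By reflection symmetry, the span of $G_1,G_2$ is invariant under $\mathbb C$ and $\mathbb P$. Write $C^*_{ij}=\mathbb C^*G_i:G_j$.

Define $\phi$ by $\nabla\phi=\mathbb G(D)(\mathbf 1_B\mathbb P^{-1}G_-)$. Eshelby's property gives $\nabla\phi=G_-$ in $B$, so $\phi$ is allowed in $(*)$. By $(**)$,
$$\int_{\mathbb R^d\setminus B}\mathbb C\nabla u:\nabla\phi=\mathbb C^*G_-:\int_{\partial B}u\otimes n=|B|\,\mathbb C^*G_-:\Big(\omega+\frac{\beta\hat v}{d+2}(I-d\,\alpha\otimes\alpha)\Big).$$
The last step uses $\langle(\alpha\cdot n)^2n\otimes n\rangle=(I+2\alpha\otimes\alpha)/(d(d+2))$. The same computation with $\phi$ in place of $u$ gives
$$|B|\,\mathbb C^*G_-:G_-\ge2\eta\|D\phi\|_2^2=\eta\|\nabla\phi\|_2^2>0.$$

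We have $\langle Q_p\rangle=\chi(\alpha\otimes\alpha-I/d)$, with $\chi=0$ in case (U) and $\chi=s\frac{d^2-2}{d(d+2)}>0$ in case (M). Choose $\alpha$ with $\alpha_1\alpha_2\ne0$. Since $\omega_{12}=\Lambda\alpha_1\alpha_2$, equation $(*)$ becomes
$$\mathbb C^*G_-:\Big(\Lambda G_--\frac{d\beta\hat v}{d+2}G_+\Big)=2ds\chi\hat W.$$
This determines the limit of $\Lambda$ independently of the subsequence. Hence
$$\kappa_0=\frac d{d+2}\,\frac{C^*_{11}-C^*_{22}}{\mathbb C^*G_-:G_-},\qquad\mu_0=\frac{2ds\chi}{\mathbb C^*G_-:G_-}.\tag{17}$$

For the speed, let $d=3$ and
$$U(x)=\min(1,|x|^{-1})=\int_1^\infty\mathbf 1_{\{|x|<t\}}\,t^{-2}dt .$$
The integral converges in $L^6$, where $\mathsf g(D)$ is bounded. So for any $a\in\mathbb R^3$, Eshelby's property shows that $\phi=\mathsf g(D)(Ua)$ is constant in $B$. Moreover $\nabla\phi=\mathbb G(D)(a\otimes\nabla U)$, and $-\Delta U$ is the surface measure on $\partial B$. Since $\tilde u\in L^6$, equations $(*)$ and $(**)$ give $a\cdot\int_{\partial B}u=0$. Thus $V=-\hat v\langle u_{\rm sq}\rangle=\frac23\hat v\alpha$, and $m_\parallel,m_\perp\to2/3$.

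## 6. The sign of $\kappa_0$

By (17), we must find the sign of $C_{11}^*-C_{22}^*$.

### The viscosities

Write $Q_\infty+I/d=\operatorname{diag}(p_i)$. Then
$$(SG)_{ij}=\xi(p_i+p_j)D_{ij}+(p_j-p_i)A_{ij}-2\xi s\,p_i\delta_{ij}G_{11}.$$
Put $l=\xi(p_1+p_2)=\xi(2+(d-2)s)/d$. The viscosities $\eta_i=\mathbb CG_i:G_i$ are
$$\eta_1=\eta+\frac{(l+s)^2}{2\Gamma},\qquad\eta_2=\eta+\frac{(l-s)^2}{2\Gamma}.$$
Let $G_0=e_1\otimes e_1-e_2\otimes e_2$ and $\eta_4=\mathbb CG_+:G_+-\mathbb CG_0:G_0$. For $d=3$, let also $\eta_3=\mathbb C(e_3\otimes e_2):(e_3\otimes e_2)$. In that dimension the formula for $S$ gives
$$\eta_3=\eta+\frac{2\xi^2(1-s)^2}{9\Gamma},\qquad\eta_4=\frac{2\xi^2s^2}{3\Gamma}(3+4s-4s^2)\ge0.$$

Write $k=\cos t\,e+\sin t\,e'$, where $e'\perp e$ is a unit vector, and put $y=\cos^2t$. By reflection symmetry, the form on $k^\perp$ is diagonalized by $-\sin t\,e+\cos t\,e'$ and, when $d=3$, by $e\times e'$. Its values on these vectors are
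$$E(y)=\eta_1y+\eta_2(1-y)-\eta_4y(1-y),\qquad E_\perp(y)=\eta_1y+\eta_3(1-y).$$
Both are positive. Averaging over $e'$ gives the matrix of $\mathbb P$ in the basis $G_1,G_2$:
$$(d-1)\,(P_{ij})=\left\langle\frac1E\begin{pmatrix}y^2&-y(1-y)\\-y(1-y)&(1-y)^2\end{pmatrix}\right\rangle+\begin{pmatrix}J&0\\0&0\end{pmatrix}.\tag{18}$$
Here $J=0$ for $d=2$, and $J=\langle y/E_\perp\rangle$ for $d=3$. The mean is $\frac2\pi\int_0^{\pi/2}(\cdot)\,dt$ for $d=2$ and $\int_0^{\pi/2}(\cdot)\sin t\,dt$ for $d=3$.

### A cancellation

Dividing $\mathbb C$ by $\eta_1$ does not change $\kappa_0$. So assume $\eta_1=1$, and put
$$b=\sqrt{\eta_2},\qquad \ell(y)=y-b(1-y).$$
The quadratic $E-\ell^2$ vanishes at $0$ and $1$, so $E=\ell^2+\nu\,y(1-y)$ for some $\nu$. Evaluating at the zero of $\ell$ shows that $\nu>0$. The substitution $x=\cot t$ gives
$$\int_0^{\pi/2}\frac\ell E\,dt=\int_0^\infty\frac{x-b/x}{(x-b/x)^2+\nu}\,\frac{dx}x=0,\tag{19}$$
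by the symmetry $x\mapsto b/x$. This holds for every $\nu>0$.

Set $M_j=\langle\ell^j/E\rangle+J$ for $j=0,1,2$. Since $\nu>0$, we have $M_2<1+J$. Use $y=(\ell+b)/(1+b)$, $1-y=(1-\ell)/(1+b)$ and $\ell(1)=1$ in (18). This gives
$$(d-1)(P_{22}-P_{11})=\frac{(1-b)M_0-2M_1}{1+b},\qquad(d-1)^2\det(P_{ij})=\frac{M_0M_2-M_1^2}{(1+b)^2}.$$
Now
$$C^*_{11}-C^*_{22}=\frac{P_{22}-P_{11}}{\det(P_{ij})}-(1-b^2).$$
Multiply by the positive number $(M_0M_2-M_1^2)/(1+b)$. We find that $\kappa_0$ has the sign of
$$\Xi=(1-b)\big[M_0(d-1-M_2)+M_1^2\big]-2(d-1)M_1.\tag{20}$$

### The case $d=2$

Here $M_1=0$ by (19), and $M_2<1$. So $\Xi$ has the sign of $1-b$. This is the sign of $(l+s)^2-(l-s)^2=4\xi s$.

### The case $d=3$, $\xi=0$

Here $b=1$ and $E\equiv1$, while $E_\perp<1$ for $y<1$. Thus $J>\langle y\rangle=\frac13$, and $M_1=\langle2y-1\rangle+J=J-\frac13>0$. Hence $\Xi=-4M_1<0$.

### The case $d=3$, $\frac{3s}{4-s}\le\xi\le1$

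These bounds give $|l-s|\le\frac23\xi(1-s)$, that is, $\eta_3\ge\eta_2$. Also $b<1$ and $\eta_4\ge0$. Therefore $E\le E_0\le E_\perp$, where
$$E_0=y+b^2(1-y)=\ell^2+(1+b)^2y(1-y).$$
Let $I_0=\langle1/E_0\rangle$ and $J_0=\langle y/E_0\rangle$. Then $J\le J_0<1$, and $\langle E_0/E_0\rangle=1$ reads
$$1-J_0=b^2(I_0-J_0).\tag{21}$$

Let $t_0\in(0,\pi/2)$ be the angle at which $\ell$ vanishes. By (19),
$$\langle\ell/E\rangle=\int_0^{\pi/2}\frac{\ell\,(\sin t-\sin t_0)}E\,dt,$$
and the same formula holds for $E_0$. The numerator is nonpositive, because $\ell$ decreases with $t$. Hence
$$\langle\ell/E\rangle\le\langle\ell/E_0\rangle=(1+b)J_0-bI_0.$$
We also have $M_0\ge I_0+J$ and $2-M_2\ge1-J$. Inserting these bounds in (20) gives
$$\Xi\ge(1-b)(I_0+J)(1-J)+4bI_0-4(1+b)J_0-4J.$$
The right side decreases in $J\ge0$, so we may replace $J$ by $J_0$. Using (21),
$$\Xi\ge(1-b)\big[(bI_0)^2-(bJ_0)^2\big]+4bI_0-4(2+b)J_0.\tag{22}$$

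Write $b=\cos\vartheta$ with $0<\vartheta<\pi/2$. Then
$$bI_0=\int_0^1\frac{b\,dx}{b^2+(1-b^2)x^2}=\frac\vartheta{\sin\vartheta}>\frac3{2+b}.$$
The last step is Cusa's inequality. It holds because $\vartheta-\frac{3\sin\vartheta}{2+\cos\vartheta}$ vanishes at zero and has derivative $\frac{(1-\cos\vartheta)^2}{(2+\cos\vartheta)^2}$. By (21) it follows that
$$J_0<\frac2{(1+b)(2+b)},\qquad bJ_0<\frac1{2+b}.$$
Substituting in (22),
$$\Xi>\frac{8(1-b)}{(2+b)^2}+\frac{12}{2+b}-\frac8{1+b}=\frac{4b(1-b)}{(1+b)(2+b)^2}>0.$$
This completes the proof of Theorem 2. ∎
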